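\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Lemm}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Theo}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tw}{\mathbin{\natural}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\centerline{\sc\Large Wave Packets and the Logarithmic Trace}
\smallskip
\centerline{\sc\Large of Toeplitz Projectors}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Boutet de Monvel proved that the integral of the logarithmic coefficient of a Toeplitz projector is determined by the contact structure alone. We give a short, self-contained proof. The kernel of the projector is an integral, over a frequency $t$, of smooth kernels, and the logarithmic trace is read off from the $1/t$ term of their ordinary trace. By working at fixed $t$ we get its cyclicity from that of the ordinary trace, and the comparison of two projectors comes down to the parallelogram law. No deformation, canonical relation or meromorphic continuation is needed.
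\end{abstract}

%%%%%%%%%%%  1  %%%%%%%%%%%%%
\section{Introduction}

Throughout, $X$ is a compact manifold of dimension $2n-1$ with a contact form $\lambda$. The positive multiples of $\lambda$ make up an oriented contact structure. The basic example is the boundary of a strictly pseudo-convex domain in $\mathbb{C}^n$. For the ball, the Szeg\"o kernel is a constant times $(1-z\cdot\bar w)^{-n}$; for other domains the pole is in general accompanied by a logarithm \cite{BS}.

The Toeplitz projectors of Boutet de Monvel and Guillemin \cite{BG} take the place of the Szeg\"o projector on an arbitrary $X$. We use only the following part of their definition (see \cite[\S1]{B1}). The operator $S$ satisfies $S^2=S$ mod.\ smoothing operators. Its kernel, relative to a volume element $d\mu$, is smooth off the diagonal, and near the diagonal it is given mod.\ $C^\infty$ by
\begin{equation}\label{S}
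S(x,y)=\int_0^\infty e^{-tq(x,y)}a(x,y,t)\,dt,\qquad a\sim\sum_{k\le n-1}a_k(x,y)\,t^k .
\end{equation}
Here $a$ is a classical symbol with $a_{n-1}(x,x)\ne0$. The phase $q$ is smooth, $\re q\ge\delta|x-y|^2$ for some $\delta>0$, and on the diagonal $q=0$ and $i\,d_xq=-i\,d_yq=c(x)\lambda$ with $c>0$. Carrying out the integration gives
\begin{equation}\label{hol}
S(x,y)=\phi(x,y)\,(q+0)^{-n}+\psi(x,y)\log(q+0)
\end{equation}
with $\phi,\psi$ smooth. The logarithmic trace of $S$ is
$$
L(S)=\int_X\psi(x,x)\,d\mu .
$$

Hirachi \cite{Hi} introduced this number for Szeg\"o kernels, and showed that it is a CR invariant which is constant in deformations. Boutet de Monvel \cite{B1} extended his result as follows.

\begin{Theo}\label{th}
If $S_0$ and $S_1$ are Toeplitz projectors for the same oriented contact structure on $X$, then $L(S_0)=L(S_1)$, whatever their phases, amplitudes and volume elements.
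\end{Theo}

The proof in \cite{B1} joins the two complex canonical relations by a path, lifts it to a path of projectors, and differentiates $L$. Ponge \cite{Po} gave another proof, using the noncommutative residue of the Heisenberg calculus and a homotopy of symbols. The shortest earlier argument we know, and the closest to ours, is in \cite[\S\S5--6]{B2}: up to sign, $L$ is Guillemin's residue trace \cite{Gu}, and any two Toeplitz projectors are equivalent idempotents. That argument rests on the calculus of Fourier integral operators with complex phase, on a microlocal normal form which provides the meromorphic continuation defining the trace, and on the inversion of elliptic Toeplitz operators. The same paper goes on to show that $L(S)=0$; we neither use nor reprove this.

We keep from \cite{B2} the idea of applying a trace to two intertwining operators, but need none of these three ingredients. The point is to postpone the integration in \eqref{S}. For fixed $t$ the integrand is a smooth kernel, which we call a packet, and it has an ordinary trace. A change of variables and an integration by parts show that a packet composed with a Toeplitz projector is again a packet (Proposition \ref{comp}). The trace property of $L$ then takes one line, and the only fact needed about the phases follows from the parallelogram law (Lemma \ref{gauss}). Apart from Darboux's theorem, the proof uses only elementary Fourier analysis.

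The devices involved have precedents. Packets are semiclassical versions of the Hermite distributions of \cite{BG}, cf.\ \cite{GUW}. Debord and Skandalis \cite{DS} write pseudo-differential operators as integrals of smooth semiclassical families, and Couchet and Yuncken \cite{CY} treat the residue in that setting, for operators of critical order. Lemma \ref{gauss} expresses the familiar fact that the symbol of a Szeg\"o projector has rank one, cf.\ \cite[Remark 3.4]{CR}. The last step of the proof is the device behind Calder\'on's formula for the index, cf.\ \cite[\S19.1]{Ho}.

%%%%%%%%%%%  2  %%%%%%%%%%%%%
\section{Toeplitz projectors and packets}\label{packets}

A change of $d\mu$ divides the kernel by a function of $y$, and dividing $q$ by $c(x)$ amounts to rescaling $t$. Neither operation affects the form \eqref{S} or the density $\psi(x,x)\,d\mu$. So we may take $c=1$ and use the same $d\mu$ for all projectors.

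By a chart we always mean a Darboux chart $x=(x_0,x')\in\R\times\R^{2n-2}$, in which
$$
\lambda_x(u)=u_0+\omega(x,u),
$$
where $\omega$ is the standard symplectic form in the primed variables. We choose for $d\mu$ the constant multiple of $|\lambda(d\lambda)^{n-1}|$ which is Lebesgue measure in every chart. The hyperplane $H_x=\ker\lambda_x$ is given the measure $du'$.

\medskip
Put $h=t^{-1/2}$, and consider smooth families of kernels $A_t(x,y)$, $t>0$, which vanish for $t\le1$. Such a family is \emph{negligible} if all its derivatives in $(x,y,t)$ are $O(t^{-\infty})$, locally uniformly. It is a \emph{packet} if it is negligible off the diagonal and if, in every chart and near every point of the diagonal,
\begin{equation}\label{pk}
A_t(x,y)=t^{n-1}e^{it\lambda_x(x-y)}\,F\Bigl(x,\frac{x-y}{h},h\Bigr).
\end{equation}
Here $F(x,u,h)$ is smooth for $h\ge0$ and zero for $h\ge1$, and all its derivatives decrease rapidly in $u\in\R^{2n-1}$, uniformly in $(x,h)$. The function $F(x,\cdot,0)$ is determined by $A_t$ and the chart; we call it the \emph{profile} at $x$.

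Negligible families are packets with zero profile. A packet whose profile vanishes in every chart is $h$ times a packet, by Taylor's formula. The product of a packet by a smooth function of $(x,y)$ is a packet. Since $\lambda_x(x-y)=\lambda_y(x-y)$, the transpose $A_t(y,x)$ of a packet is a packet for $-\lambda$.

In \eqref{pk} the $y_0$-derivative of the phase is $-t$, while a $y_0$-derivative of the amplitude costs only $\sqrt t$. Integration by parts therefore shows that, for $\varphi\in C^\infty(X)$,
\begin{equation}\label{neg}
A_t\varphi\ \mbox{ is negligible, with bounds controlled by seminorms of }\varphi .
\end{equation}
Hence $A=\int_0^\infty A_t\,dt$ and its transpose are continuous operators on $C^\infty(X)$. Off the diagonal, the kernel of $A$ is the smooth function $\int A_t(x,y)\,dt$. Let $\cA$ be the space of all such operators $A$. It contains the smoothing operators, and by the next lemma it contains every Toeplitz projector.

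\begin{Lemm}\label{ex}
Let $q$ and $a$ be as in \eqref{S}, with $a$ cut off to a neighborhood of the diagonal and to $t\ge1$. Then $e^{-tq}a$ is a packet. Its profile is $a_{n-1}(x,x)\,e^{-p(u)}$, where $p$ is a complex quadratic form, depending on $x$, with positive definite real part.
\end{Lemm}
Proof: off the diagonal the decay is exponential. In a chart, the function $q(x,y)+i\lambda_x(x-y)$ vanishes to second order on the diagonal. So it equals $p_{x,y}(x-y)$, where $p_{x,y}$ is a quadratic form depending smoothly on $(x,y)$. After a cut-off in $(x,y)$, formula \eqref{pk} holds with
$$
F(x,u,h)=e^{-p_{x,y}(u)}\,h^{2n-2}a(x,y,h^{-2}),\qquad y=x-hu .
$$
This is smooth up to $h=0$ because $a$ is classical. All its derivatives decrease rapidly because $\re p_{x,y}(u)\ge\delta|u|^2$ for $y=x-hu$. \hfill$\square$

\medskip
For Schwartz functions $g$ on $H_x$ and $f$ on $\R^{2n-1}$ (or on $H_x$), define the twisted convolution
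$$
(g\tw f)(u)=\int_{H_x}e^{i\omega(u,v)}g(v)\,f(u-v)\,dv' .
$$

\begin{Prop}\label{comp}
Let $A_t,B_s$ be packets and $B=\int B_s\,ds$. Then $BA_t$ and $A_tB$ are packets. The profile of $BA_t$ at $x$ is $g\tw f$, where $f$ is the profile of $A_t$, and $g$ is $2\pi$ times the restriction to $H_x$ of the profile of $B_s$.
\end{Prop}

The proof is given in \S\ref{proof}. It follows that $\cA$ is an algebra, with
\begin{equation}\label{prod}
BA=\int BA_t\,dt,\qquad AB=\int A_tB\,dt .
\end{equation}

In a given chart, $g$ depends only on the operator $B$. To see this, apply $B$ to the packets of Lemma \ref{ex} with phase $q+m\,{\rm dist}(x,y)^2$, for a Riemannian distance. As $m\to\infty$ their profiles $f$, restricted to $H_x$ and normalized, tend to the Dirac mass, so $g\tw f\to g$ on $H_x$. We call $g$ the symbol $\sigma(B)$. It is zero for smoothing operators, and
$$
\sigma(BA)=\sigma(B)\tw\sigma(A),\qquad \sigma(\varphi A)=\varphi(x)\,\sigma(A)\quad(\varphi\in C^\infty(X)).
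$$
In particular the symbol of a Toeplitz projector is a Gaussian $g$ with $g(0)\neq0$ and $g\tw g=g$.

%%%%%%%%%%%  3  %%%%%%%%%%%%%
\section{The logarithmic term}

On the diagonal a packet equals $t^{n-1}F(x,0,t^{-1/2})$, so it has an asymptotic expansion in half-integral powers of $t$. Let $\beta(x)$ be the coefficient of $t^{-1}$, and let $e_0=(1,0,\dots,0)$.

\begin{Lemm}\label{log}
Let $A=\int A_t\,dt$. In a chart, for fixed $x$ and $\epsilon\to+0$, there are constants $c_j$ such that
$$
A(x,x-\epsilon e_0)=\sum_{j=1}^{2n}c_j\,\epsilon^{-j/2}-\beta(x)\log\epsilon+O(1).
$$
\end{Lemm}
Proof: the left side is $\int e^{it\epsilon}\,t^{n-1}F(x,\sqrt t\,\epsilon e_0,t^{-1/2})\,dt$. Taylor's formula in $\epsilon$ writes the amplitude as
$$
\sum_{k<2n}\epsilon^kb_k(t)+\epsilon^{2n}\rho(\epsilon,t),\qquad b_k(t)=\frac{t^{n-1+k/2}}{k!}\,\partial_{u_0}^kF(x,0,t^{-1/2}).
$$
We take the Fourier transform in $t$ of each term and evaluate it at $\epsilon$.

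Since $t\partial_t$ acts on $F$ as $\frac12(u\cdot\partial_u-h\partial_h)$, we have $|\partial_t^l\rho|\le C_l\,t^{2n-1-l}$ uniformly in $\epsilon$. The transform of $\rho$ is therefore $O(\epsilon^{-2n})$: cut the integral at $t\approx1/\epsilon$ and integrate by parts beyond that point. So the remainder contributes $O(1)$.

Up to an integrable function, $b_k$ is a finite combination of powers $t^\nu$ cut off near $t=0$, with $2\nu\in\mathbb{Z}$ and $-1\le\nu\le n-1+k/2$. The transform of such a power is ${\rm const}\cdot\epsilon^{-\nu-1}+O(1)$ if $\nu>-1$, and $-\log\epsilon+O(1)$ if $\nu=-1$. As $\epsilon^k\log\epsilon$ is bounded for $k\ge1$, the only logarithm that remains comes from $b_0(t)=A_t(x,x)$. \hfill$\square$

\medskip
Thus $\beta$ depends only on the operator $A$, and vanishes if $A$ is smoothing. For a Toeplitz projector we have $q(x,x-\epsilon e_0)=-i\epsilon+O(\epsilon^2)$, and comparison with \eqref{hol} gives $\psi(x,x)=-\beta(x)$. So $L$ extends to a linear form on $\cA$:
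\begin{equation}\label{L}
L(A)=-\bigl(\mbox{coefficient of }t^{-1}\mbox{ in }\tr A_t\bigr),\qquad \tr A_t=\int_XA_t(x,x)\,d\mu .
\end{equation}

\begin{Prop}\label{trace}
{\rm(i)} $L(AB)=L(BA)$ for all $A,B\in\cA$.

{\rm(ii)} If $R\in\cA$ and $\sigma(R)=0$ in every chart, then $L(R^{2n+2})=0$.
\end{Prop}
Proof: (i) For each $t$, both $\tr(A_tB)$ and $\tr(BA_t)$ are the value of the distribution $B(x,y)$ on the smooth function $A_t(y,x)$. Now use \eqref{prod} and \eqref{L}.

(ii) By Proposition \ref{comp}, $R$ maps each packet to $h$ times a packet. If $R=\int R_t\,dt$, then $R^{2n+2}$ is the integral of $R^{2n+1}R_t$. This is $h^{2n+1}$ times a packet, so its trace is $O(t^{-3/2})$. \hfill$\square$

\begin{Lemm}\label{gauss}
Let $g=\kappa e^{-p}$ on $H_x$, where $\kappa\ne0$ and $p$ is a quadratic form with positive definite real part. If $g\tw g=g$, then for every Schwartz function $f$ on $H_x$
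$$
g\tw(f\tw g)=\Bigl(\kappa^{-1}\!\int gf\Bigr)\,g .
$$
\end{Lemm}
Proof: the left side at $u$ is $\int N(u,w)f(w)\,dw'$, with
$$
N(u,w)=\int e^{i\omega(u,v)+i\omega(u-v,w)}\,g(v)\,g(u-w-v)\,dv' .
$$
Put $v=\frac12(u-w)+z$. The phase becomes $\omega(u+w,z)$, and the parallelogram law gives
$$
N(u,w)=e^{-p(u-w)/2}\,\Gamma(u+w),\qquad \Gamma(\xi)=\int e^{i\omega(\xi,z)}g(z)^2\,dz' .
$$
Now $N(u,0)=(g\tw g)(u)=g(u)$, so $\Gamma=\kappa e^{-p/2}$. By the parallelogram law again, $N(u,w)=\kappa e^{-p(u)-p(w)}=\kappa^{-1}g(u)g(w)$. \hfill$\square$

\bigskip\noindent{\bf Proof of Theorem \ref{th}.}
Let $g_j=\sigma(S_j)$. The number $\sigma(S_0S_1)(0)=\int g_0g_1$ is a Gaussian integral, so it is not zero. By Lemma \ref{gauss},
$$
\sigma(S_0S_1S_0)=\gamma_0\,g_0,\qquad\sigma(S_1S_0S_1)=\gamma_1\,g_1,\qquad \gamma_j=\frac{\sigma(S_0S_1)(0)}{g_j(0)}\neq0 .
$$
Taking symbols at $0$ in the identity $(S_0S_1S_0)S_1=S_0(S_1S_0S_1)$ gives $\gamma_0=\gamma_1$; call this number $\gamma$. It is a smooth function on $X$, because $\sigma(A)(0)=2\pi\lim t^{1-n}A_t(x,x)$ is smooth in $x$ and independent of the chart. Set
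$$
U=S_0\,\gamma^{-1}S_1,\qquad V=S_1S_0 .
$$
Then $S_0-UV$ and $S_1-VU$ have zero symbol. Mod.\ smoothing operators, $S_0$ is a two-sided unit for $UV$, and $S_1$ is one for $VU$. With $M=2n+2$, Proposition \ref{trace}(ii) and the binomial formula give
\begin{align*}
0&=L\bigl((S_0-UV)^M\bigr)=L(S_0)+\sum_{j=1}^M(-1)^j\binom Mj L\bigl((UV)^j\bigr),\\
0&=L\bigl((S_1-VU)^M\bigr)=L(S_1)+\sum_{j=1}^M(-1)^j\binom Mj L\bigl((VU)^j\bigr).
\end{align*}
The two sums are equal by Proposition \ref{trace}(i). Hence $L(S_0)=L(S_1)$. \hfill$\square$

%%%%%%%%%%%  4  %%%%%%%%%%%%%
\section{Composition with a packet}\label{proof}

It remains to prove Proposition \ref{comp}. It is enough to treat $BA_t$, since the case of $A_tB$ follows by transposition, with $-\lambda$ in place of $\lambda$.

\subsection{Localization}

The operator $B$ maps negligible families to negligible families, by continuity. A smoothing operator composed with a packet is negligible, by \eqref{neg} applied to the transposed packet. Now off the diagonal $B$ is smooth and $A_t$ is negligible. Inserting cut-off functions, we see that $BA_t$ is negligible off the diagonal. We also see that near a point of the diagonal we may assume $B_s$ and $A_t$ compactly supported in a given chart, and of the form \eqref{pk} there, with functions $G$ and $F$ respectively. In
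$$
(BA_t)(x,z)=\int_0^\infty ds\int B_s(x,y)\,A_t(y,z)\,dy
$$
the phase is then
\begin{equation}\label{phase}
s\,\lambda_x(x-y)+t\,\lambda_y(y-z).
\end{equation}
Choose $\chi\in C_0^\infty(]\frac12,2[)$ equal to $1$ near $1$, and split the integral by means of $\chi(s/t)$.

\subsection{Distant frequencies}

The $y_0$-derivative of \eqref{phase} is $t-s$. On the support of $1-\chi(s/t)$ we have $|t-s|\ge{\rm const}\cdot(s+t)$, while a $y_0$-derivative of the amplitude costs only $(s+t)^{1/2}$. So each integration by parts in $y_0$ gains $(s+t)^{-1/2}$. Derivatives in $(x,z,t)$ cost fixed powers of $s+t$. Hence this part of the integral is negligible.

\subsection{Close frequencies}

In the other part put
$$
y=x-hv,\qquad z=x-hu,\qquad s=rt,\qquad r=1+h\tau .
$$
The phase \eqref{phase} becomes exactly $t\lambda_x(x-z)+\tau\lambda_x(v)+\omega(u,v)$, and $ds\,dy=t^{1-n}\,d\tau\,dv$. So this part equals $t^{n-1}e^{it\lambda_x(x-z)}K(x,u,h)$, where
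\begin{gather*}
K(x,u,h)=\int d\tau\int e^{i\tau\lambda_x(v)}\,\Phi\,dv,\\
\Phi=e^{i\omega(u,v)}\,\chi(r)\,r^{n-1}\,G\bigl(x,\sqrt r\,v,h/\sqrt r\bigr)\,F(x-hv,u-v,h).
\end{gather*}
The function $\Phi$ is smooth for $h\ge0$ and zero for $h\ge1$. Each of its derivatives in $(x,u,v,h)$ is $O\bigl((1+|\tau|)^j(1+|u|+|v|)^{-\infty}\bigr)$, where $j$ is the number of derivatives taken in $h$. Since $\partial_{v_0}\lambda_x(v)=1$, integration by parts lets us replace $\Phi$ by
$$
(1+\tau^2)^{-l}\,(1-\partial_{v_0}^2)^l\,\Phi
$$
for any $l$. Taking $l$ large, we may differentiate under the integral sign any given number of times. Thus $K$ is smooth up to $h=0$, and all its derivatives decrease rapidly in $u$. This shows that $BA_t$ is a packet.

For $h=0$ we have $r=1$, and $\Phi$ does not depend on $\tau$. Fourier inversion in $v_0$ gives
$$
K(x,u,0)=2\pi\int_{H_x}e^{i\omega(u,v)}\,G(x,v,0)\,F(x,u-v,0)\,dv',
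$$
which is the profile stated in Proposition \ref{comp}. \hfill$\square$

\bigskip\noindent{\bf Remark 1.} The projectors need not be self-adjoint. The idempotence of their canonical relations was not used either: the phases are compared only through their second order Taylor expansions, in Lemma \ref{gauss}.

\bigskip\noindent{\bf Remark 2.} Transporting a Toeplitz projector by a diffeomorphism does not change $L$, and neither does transposing it. So $L$ depends only on the contact manifold up to isomorphism, with either orientation of the contact form. As observed in \cite{B1}, it is then constant in deformations of the contact structure, by Gray's stability theorem, and this includes Hirachi's result on Szeg\"o kernels.

%%%%%%%%%%%  bibli  %%%%%%%%%%%%%
\end{document}
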